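\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\C}{\mathbb C}
\newcommand{\Cs}{$C^*$-algebra}

\title{Short proofs of two characterizations of\\ $C^*$-irreducible inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent R\o rdam showed that all intermediate \Cs s of a unital inclusion $\cB\subseteq\cA$ are simple exactly when every non-zero positive element of $\cA$ is full relative to $\cB$. We deduce this in a few lines by observing that a certain left ideal is two-sided.

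We then prove the companion theorem of Popa and R\o rdam: for separable II$_1$-factors, this property is equivalent to the relative Dixmier property, and to irreducibility with finite index. Both directions follow from one count of von Neumann dimensions. The proof uses neither the Pimsner--Popa inequality, nor Dixmier's averaging theorem, nor singular states.
\end{abstract}

\section{Introduction}

\noindent In Jones' theory of subfactors, \cite{Jones}, the basic inclusions are the irreducible ones, those for which every intermediate von Neumann algebra is a factor. R\o rdam, \cite{Rordam}, introduced the corresponding notion for \Cs s, calling an inclusion \emph{$C^*$-irreducible} when every intermediate \Cs{} is simple. Many such inclusions come from group actions, see for example \cite{ER} and \cite{KM}.

The central result of \cite{Rordam}, its Proposition 3.7, turns this definition into a condition on single elements: a unital inclusion $\cB\subseteq\cA$ is $C^*$-irreducible if and only if, for each non-zero positive $a\in\cA$, some finite sum $\sum_j b_j^*ab_j$ with $b_j\in\cB$ dominates the unit. Theorem 4.4 of the same paper decides when this happens for II$_1$-factors with separable predual. The answer, irreducibility and finite index, rests on Popa's theorem on the relative Dixmier property, \cite{PopaENS}.

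The aim of this note is to give simpler proofs of both results, in their full strength. In Section~\ref{sec:earlier} we recall the existing proofs and say what we take from them. Section~\ref{sec:Cstar} proves the criterion (Theorem~\ref{thm:main}) with one left ideal and the Cauchy--Schwarz inequality. Section~\ref{sec:vN} proves the theorem on II$_1$-factors (Theorem~\ref{thm:II1}), including the part due to Popa, from the definition of the index as a dimension. The saving is larger for the second result, whose proof in \cite{Rordam} depends on three other papers. Our proofs use only textbook facts.

\section{Earlier work on fullness and averaging}\label{sec:earlier}

\noindent R\o rdam obtains his criterion in stages, \cite[Lemmas 3.2, 3.3, 3.5 and Proposition 3.6]{Rordam}. He shows that the coefficients witnessing fullness can be chosen from any set with dense span, takes for this set the words in $\cB$ and $a$, and then shortens each word to its last letter by a norm estimate.

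Bray and S\'eguin, \cite[Theorems A and B]{BS}, recently showed that $C^*$-irreducibility is equivalent to the absence of non-trivial left ideals invariant under conjugation by the unitaries of $\cB$. They also note that an element is relatively full exactly when the invariant left ideal it generates is the whole algebra. In their Theorem A, the passage from two-sided ideals in subalgebras to left ideals uses equivariant completely positive maps into the continuous functions on the Furstenberg boundary, and multiplicative domains. An earlier, related characterization by faithful pseudo-expectations is due to Pitts and Zarikian, \cite[Theorem 3.5]{PZ}.

We use the left ideal of Bray and S\'eguin, but form it inside $C^*(\cB,a)$, where its closure is visibly two-sided. This is an algebraic form of R\o rdam's shortening of words, and it makes both the preparatory lemmas and the completely positive maps unnecessary.

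That finite index implies the relative Dixmier property was proved by Popa in \cite[A.1]{PopaDoc}, \cite{PopaENS} and \cite{PopaJFA}, and quantitatively in \cite{PopaPaving}. As he points out in the last paper, all these proofs rely on the Pimsner--Popa inequality, \cite{PP}. The closest to ours is that of \cite{PopaPaving}, from which we take three ideas: a small projection in $\cM$ lies under a small projection in $\cN$ (Lemma 1.4 there); the latter can be moved into many orthogonal positions (Lemma 1.3 there); and the Schwarz inequality reduces the estimate to positive elements. We apply these ideas directly to an element of small $2$-norm. This removes the Pimsner--Popa inequality, as well as the free independence in ultrapowers that \cite{PopaPaving} uses for its quantitative bound.

For the converse, the argument in \cite{Rordam}, which is credited there to Ioana, has three steps. The Pimsner--Popa formula for the index yields positive elements with small supports and expectation $1$. Following \cite{PopaENS}, these give a singular state extending the trace of $\cN$. Following Pop, \cite{Pop}, the state gives a singular bimodule map, which annihilates a non-zero projection. Our vectors $\xi_n$ in Proposition~\ref{prop:infinite} play the role of Popa's elements with small supports. We get them from a dimension count, and we write down the projection directly.

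\section{Irreducible inclusions and relative fullness}\label{sec:Cstar}

\noindent Throughout this section $\cB\subseteq\cA$ is an inclusion of \Cs s with a common unit. An element of a \Cs{} is \emph{full} if it lies in no proper closed two-sided ideal.

\begin{definition}[R\o rdam]
The inclusion $\cB\subseteq\cA$ is \emph{$C^*$-irreducible} if every \Cs{} $\cD$ with $\cB\subseteq\cD\subseteq\cA$ is simple. A positive element $a\in\cA$ is \emph{full relative to $\cB$} if $\sum_{j=1}^n b_j^*ab_j\ge1$ for some $b_1,\dots,b_n\in\cB$.
\end{definition}

\noindent We shall use the Cauchy--Schwarz inequality in the form
\begin{equation}\label{eq:CS}
\Big(\sum_{j=1}^n x_jy_j\Big)^*\Big(\sum_{j=1}^n x_jy_j\Big)\le\Big\|\sum_{j=1}^n x_jx_j^*\Big\|\,\sum_{j=1}^n y_j^*y_j .
\end{equation}
This is the inequality $c^*r^*rc\le\|r\|^2c^*c$ for the row $r=(x_j)$ and the column $c=(y_j)$.

\begin{proposition}\label{prop:full}
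If a positive element $a\in\cA$ is full in $\cD=C^*(\cB,a)$, then it is full relative to $\cB$, and the elements $b_j$ can be taken to be unitary.
\end{proposition}

\begin{proof}
The left ideal $L=\mathrm{span}(\cD a\cB)$ of $\cD$ contains $a$ and satisfies
$$L\cB\subseteq L,\qquad La\subseteq\cD a\subseteq L.$$
Since $\cB$ and $a=a^*$ generate $\cD$, the closure of $L$ is a two-sided ideal, and hence equals $\cD$. A dense left ideal contains an invertible element, so $1\in L$. As $\cB$ is spanned by its unitaries, we can write $1=\sum_j x_jau_j$ with $x_j\in\cD$ and unitaries $u_j\in\cB$. By \eqref{eq:CS}, applied to $x_ja^{1/2}$ and $a^{1/2}u_j$,
$$1\le\Big\|\sum_j x_jax_j^*\Big\|\,\sum_j u_j^*au_j .$$
Repeating each $u_j$ sufficiently often absorbs the constant.
\end{proof}

\begin{theorem}[R\o rdam]\label{thm:main}
The inclusion $\cB\subseteq\cA$ is $C^*$-irreducible if and only if every non-zero positive element of $\cA$ is full relative to $\cB$.
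\end{theorem}

\begin{proof}
If the inclusion is $C^*$-irreducible, then a non-zero positive $a$ is full in the simple \Cs{} $C^*(\cB,a)$, and Proposition~\ref{prop:full} applies. Conversely, a non-zero closed ideal in an intermediate \Cs{} contains a non-zero positive element $a$, and with it all sums $\sum_j b_j^*ab_j$ with $b_j\in\cB$. If one of these dominates $1$, the ideal is the whole algebra.
\end{proof}

\begin{remark}
As in \cite{Rordam}, it is enough to test non-zero projections when $\cA$ has property (SP), that is, when every non-zero hereditary subalgebra contains one. Indeed, let $0<\varepsilon<\|a\|$ and take a non-zero projection $p$ in the hereditary subalgebra generated by $(a-\varepsilon)_+$. In a faithful representation, $\varepsilon p\le\varepsilon\chi_{(\varepsilon,\infty)}(a)\le a$. So $a$ is full relative to $\cB$ if $p$ is.
\end{remark}

\section{Irreducible inclusions of II$_1$-factors}\label{sec:vN}

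\noindent Let $\cN\subseteq\cM$ be a unital inclusion of II$_1$-factors, with tracial state $\tau$ and $\|x\|_2=\tau(x^*x)^{1/2}$. It is \emph{irreducible} if $\cN'\cap\cM=\C$.

\begin{definition}
For $x\in\cM$, let $K(x)$ be the convex hull of $\{u^*xu:u\in\cU(\cN)\}$. The inclusion has the \emph{relative Dixmier property} if the operator norm closure of $K(x)$ contains a scalar, for every $x\in\cM$.
\end{definition}

\noindent Since $\tau$ is constant on $K(x)$, this scalar can only be $\tau(x)$.

By an $\cN$-module we mean a Hilbert space with a normal unital left action of $\cN$. Each $\cN$-module $H$ has a Murray--von Neumann dimension $\dim_\cN H\in[0,\infty]$, and by definition $[\cM:\cN]=\dim_\cN L^2(\cM)$. We need the following standard facts, see \cite[Section 2]{Jones} and \cite[Chapters 7 and 8]{AP}.
\begin{itemize}
\item[(A)] The dimension is invariant under isomorphism and additive on direct sums. The closed submodules of $L^2(\cN)$ are the spaces $L^2(\cN)p$, with $p\in\cN$ a projection, and $\dim_\cN L^2(\cN)p=\tau(p)$.
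\item[(B)] A module $H$ of finite dimension embeds isometrically into a module $H'$ if and only if $\dim_\cN H\le\dim_\cN H'$.
\item[(C)] The left and right support projections of a vector in $L^2(\cM)$ have the same trace (by polar decomposition).
\end{itemize}

\noindent The index enters the proof only through the next lemma.

\begin{lemma}\label{lm:dim}
Let $k\ge1$ be an integer and let $q\in\cM$ be a projection of trace $1/k$.
\begin{enumerate}
\item If $[\cM:\cN]<\infty$, then $q\le p$ for some projection $p\in\cN$ with $\tau(p)\le[\cM:\cN]/k$.
\item If $[\cM:\cN]=\infty$, then there is $\xi\in L^2(\cM)q$ with $\|b\xi\|_2=\|b\|_2$ for all $b\in\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
The unit of $\cM$ is a sum of $k$ projections equivalent to $q$. Right multiplication commutes with the action of $\cN$, so $L^2(\cM)$ is a direct sum of $k$ copies of $L^2(\cM)q$. Hence
$$\dim_\cN L^2(\cM)q=[\cM:\cN]/k .$$

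(i). The map $L^2(\cN)\to L^2(\cM)q$, $\eta\mapsto\eta q$, is bounded and $\cN$-linear. Its kernel is $L^2(\cN)(1-p)$ for some projection $p\in\cN$. In particular $(1-p)q=0$, that is, $q\le p$. The polar part of the map embeds $L^2(\cN)p$ isometrically into $L^2(\cM)q$, so $\tau(p)\le[\cM:\cN]/k$.

(ii). By (B), $L^2(\cN)$ embeds isometrically into $L^2(\cM)q$. Let $\xi$ be the image of $1$.
\end{proof}

\begin{proposition}\label{prop:finite}
If $\cN\subseteq\cM$ is irreducible and has finite index, then it has the relative Dixmier property.
\end{proposition}

\begin{proof}
It suffices to treat $x\in\cM$ with $\tau(x)=0$ and $\|x\|\le1$. The $\|\cdot\|_2$-closure of $K(x)$ lies in the unit ball of $\cM$ and has a unique element of least $2$-norm. By uniqueness this element is fixed under conjugation by $\cU(\cN)$. It is therefore a scalar, and as its trace is zero, it is $0$.

Fix $n\ge1$ and an integer $k\ge n[\cM:\cN]$. By the above there is $y\in K(x)$ with $\|y\|_2^2\le1/(nk)$. The spectral projection of $y^*y$ for $(1/n,1]$ has trace at most $n\|y\|_2^2\le1/k$, so it lies under a projection in $\cM$ of trace $1/k$. By Lemma~\ref{lm:dim}~(i) it lies under a projection $p\in\cN$ with $\tau(p)\le1/n$. Since $\|y\|\le1$, we get
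$$y^*y\le p+\tfrac1n .$$
Choose $u_1,\dots,u_n\in\cU(\cN)$ such that the projections $u_j^*pu_j$ are pairwise orthogonal. Then $z=\frac1n\sum_j u_j^*yu_j$ belongs to $K(x)$, and by \eqref{eq:CS}
$$z^*z\le\frac1n\sum_{j=1}^n u_j^*y^*yu_j\le\frac1n\sum_{j=1}^n u_j^*pu_j+\frac1n\le\frac2n .$$
As $n$ was arbitrary, $0$ lies in the norm closure of $K(x)$.
\end{proof}

\begin{proposition}\label{prop:infinite}
If $\cN$ has separable predual and $[\cM:\cN]=\infty$, then some non-zero projection $e\in\cM$ is not full relative to $\cN$.
\end{proposition}

\begin{proof}
Let $b_1,b_2,\dots$ be a $\|\cdot\|_2$-dense sequence in $\cN$. For each $n\ge1$ choose a projection $q_n\in\cM$ of trace $1/(n2^{n+1})$, and a vector $\xi_n\in L^2(\cM)q_n$ as in Lemma~\ref{lm:dim}~(ii). The right support of $b_i\xi_n$ lies under $q_n$, so by (C) its left support $f_{i,n}$ has trace at most $\tau(q_n)$. Put
$$e=1-\bigvee_{n\ge1}\ \bigvee_{i\le n}f_{i,n}.$$
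Then $\tau(1-e)\le\sum_n n\,\tau(q_n)=1/2$, so $e\ne0$. Moreover $eb_i\xi_n=0$ whenever $n\ge i$. For $b\in\cN$ and $n\ge i$ it follows that
$$\|eb\xi_n\|_2=\|e(b-b_i)\xi_n\|_2\le\|b-b_i\|_2 ,$$
and so $\|eb\xi_n\|_2\to0$ as $n\to\infty$. Hence, for any $c_1,\dots,c_m\in\cN$,
$$\Big\langle\sum_{j=1}^m c_j^*ec_j\,\xi_n,\ \xi_n\Big\rangle=\sum_{j=1}^m\|ec_j\xi_n\|_2^2\longrightarrow0 .$$
The $\xi_n$ are unit vectors, so $\sum_j c_j^*ec_j$ does not dominate $1$.
\end{proof}

\begin{theorem}[Popa, R\o rdam]\label{thm:II1}
Let $\cN\subseteq\cM$ be II$_1$-factors with separable predual. Then the following are equivalent:
\begin{enumerate}
\item the inclusion is $C^*$-irreducible,
\item the inclusion has the relative Dixmier property,
\item $\cN'\cap\cM=\C$ and $[\cM:\cN]<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(iii) $\Rightarrow$ (ii) is Proposition~\ref{prop:finite}.

(ii) $\Rightarrow$ (i). If $a\in\cM$ is positive and non-zero, then $\tau(a)>0$, and some element of $K(a)$ dominates $\tau(a)/2$. Thus $a$ is full relative to $\cN$, and Theorem~\ref{thm:main} applies.

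(i) $\Rightarrow$ (iii). By Theorem~\ref{thm:main}, every non-zero projection in $\cM$ is full relative to $\cN$. The index is therefore finite by Proposition~\ref{prop:infinite}. If $f\in\cN'\cap\cM$ is a non-zero projection, then $1-f$ annihilates every sum $\sum_j c_j^*fc_j$ with $c_j\in\cN$. One of these sums is invertible, so $f=1$. Hence $\cN'\cap\cM=\C$.
\end{proof}

\begin{remark}
Separability was used only in Proposition~\ref{prop:infinite}, and only for $\cN$. Irreducibility was used in Proposition~\ref{prop:finite} only to identify the element of least $2$-norm. In general that element is $E(x)$, where $E$ is the trace preserving expectation onto $\cN'\cap\cM$. Applied to $x-E(x)$, the same proof gives Popa's more general statement that $E(x)$ lies in the norm closure of $K(x)$ for every finite index inclusion of II$_1$-factors. For $\cN=\cM$ this is Dixmier's averaging theorem for II$_1$-factors.
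\end{remark}

\end{document}
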